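# Shortest Paths in Weighted Domains of Any Fixed Dimension Have Polynomially Many Segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a polynomial bound on the number of segments of weighted shortest paths in three and more dimensions. For every $d$ there is a constant $C(d)$ such that, in a domain in $\mathbb R^d$ made of $n\ge2$ simplices with positive weights, every shortest path has at most $n^{C(d)}$ segments. The bound concerns exact shortest paths and does not involve coordinates, aspect ratios or weights.

We also construct convex domains in which every shortest path between two given vertices has $\Omega(n^d)$ segments. For $d=3$ this refutes the conjecture of Aleksandrov, Djidjev, Maheshwari and Sack that the planar bound $\Theta(n^2)$ persists in space. The upper bound places the exact weighted region problem in PSPACE in every fixed dimension.

## 1 Introduction

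### 1.1 Motivation

A polyhedral domain with a weight on each cell is the standard geometric model of an inhomogeneous medium. Its shortest paths describe cheapest routes and the first arrivals of waves. A basic question about such a path is how many straight pieces it can have. The answer determines whether the path has a short description, whether it can be found by solving a small system of inequalities, and how rounding errors accumulate along it.

Aleksandrov, Djidjev, Maheshwari and Sack [1] met this question when approximating shortest paths in weighted 3-d domains. Their running time depends on the shapes of the tetrahedra, and they named a polynomial bound on the number of segments as the ingredient needed to remove that dependence. They conjectured that the maximum is $\Theta(n^2)$, as it is in the plane.

### 1.2 Problem formulation

Let $\mathcal D\subset\mathbb R^d$ be a connected domain triangulated by $n$ simplices with positive weights. The cost of a path is the integral of the weight along it. A face shared by several simplices carries the least of their weights. Let $M_d(n)$ be the largest number of segments of a shortest path in such a domain with at most $n$ simplices. We ask how $M_d(n)$ grows for fixed $d$.

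### 1.3 Challenges

A shortest path may leave a simplex and return to it, provided that it uses a lighter one in between. The lightest simplex on the path is used once, the next at most twice, and so on. This gives only $M_d(n)\le 2^n-1$. The planar improvement rests on planarity, which is unavailable in space.

Discretization does not answer the question either. The simplices may be arbitrarily thin, the weights may be arbitrarily close or far apart, and the path may pass through arbitrarily many length scales. Moreover, an exact shortest path takes a detour however little it saves. To exclude a detour we must control errors relative to that saving, which can be negligible compared with the cost of the path.

### 1.4 Previous related work

Mitchell and Papadimitriou [11] introduced the weighted region problem and obtained the planar bound $\Theta(n^2)$. With only two weights the planar bound is linear [3]. The problem cannot be solved by radicals [7, 3], and most work concerns approximation, for example on surfaces [2] and in space [1].

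For Euclidean paths among obstacles in space, a path meets each edge in a connected set, so the number of segments is linear. That problem is NP-hard [5] and can be solved in single-exponential time [13].

Work on weighted domains in higher dimensions has relied on restrictions. The algorithm of Cheng, Chiu, Jin and Vigneron [6] is polynomial when each connected cluster of skinny tetrahedra has size at most a small multiple of $\log\log n$. Labbé, Puerto and Rodríguez-Madrena [10] allow a path to visit each polyhedron only once. We know of no earlier subexponential bound on $M_3(n)$.

Our proof borrows several classical ideas. We pass from length to action by the Maupertuis–Jacobi principle. We refine the domain by repeated projection, as in Dobkin and Lipton [8]. Regular projection directions and vector fields tangent to all faces come from the theory of Lipschitz stratifications [12, 14]. Pushing a path onto a skeleton by an averaged choice follows the deformation theorem of Federer and Fleming [9]. Everything we use from these ideas is proved below.

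### 1.5 Contributions of this paper

- We prove that $M_d(n)\le n^{C(d)}$ for every $d$ (Theorem 5.1). The bound holds for every shortest path and for arbitrary real coordinates and positive weights.
- We prove that $M_d(n)=\Omega(n^d)$ for $d\ge 2$, even in convex domains (Theorem 6.1). Hence the conjecture of [1] is false, and the exponent must grow with the dimension.
- We deduce that, in fixed dimension, the exact decision problem reduces to the existential theory of the reals, and that deciding the distance to polynomially many bits is in NP (Corollary 5.1).

### 1.6 Organization of the paper

Section 2 describes the model. Section 3 sets up an induction showing that a path with very many segments has parts that stay close to flats of lower and lower dimension. Section 4 slides the path along such a flat. Section 5 constructs shortcuts and completes the upper bound. Section 6 gives the lower bound, and Section 7 lists open problems.

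## 2 Problem formulation and preliminaries

### 2.1 Model

The dimension $d$ is fixed, and all constants may depend on it. The domain $\mathcal D$ is a connected union of $n\ge2$ closed $d$-simplices, any two of which are disjoint or meet in a common face. Let $w(x)$ be the least weight of a simplex containing $x$, with $w=\infty$ outside $\mathcal D$.

The function $w$ is lower semicontinuous. Hence the cost $\int w\,ds$ is lower semicontinuous under uniform convergence, and shortest paths exist by the Arzelà–Ascoli theorem. The *number of segments* of a path is the least $k$ for which it is a concatenation of $k$ straight segments. For an affine function $h$ we write $\partial_Xh=\langle\nabla h,X\rangle$.

### 2.2 Forms and strata

**Lemma 2.1.** *There are orthonormal coordinates, an integer $N\le n^{O(1)}$, and a family of at most $N$ affine functions, called forms, with the following properties.*

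*(a) Each form has a level $k\in\{1,\dots,d\}$ and equals $x_k$ plus an affine function of $x_1,\dots,x_{k-1}$. Its gradient has norm at most $N$.*

*(b) Each hyperplane spanned by a facet of a simplex is the zero set of a form.*

*(c) The difference of two forms of the same level is a constant or a multiple of a form of lower level.*

*(d) The forms have at most $N$ different sign vectors on $\mathbb R^d$.*

**Proof:** Suppose there are $q$ facet hyperplanes. For a unit normal $\nu$, the unit vectors $e$ with $|\langle e,\nu\rangle|<\epsilon$ form an $O(\epsilon)$ fraction of the sphere. So some $e$ satisfies $|\langle e,\nu\rangle|=\Omega(1/q)$ for all $q$ normals. Make $e$ the last coordinate direction, and scale each equation so that $x_d$ has coefficient 1. These are the forms of level $d$, and their gradients have norm $O(q)$.

Their nonconstant differences define at most $q^2$ hyperplanes in $e^\perp$. Repeat the construction there. After $d$ rounds we have polynomially many forms, and their arrangement has polynomially many faces. $\Box$

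We may enlarge $N$, and we assume that it exceeds a sufficiently large constant.

A *stratum* is the set of points with a given sign vector. It is convex and relatively open. Its closure contains every point at which each form either vanishes or has the sign that it has on the stratum. On a stratum $b$ the weight is a constant $w_b$, and on the closure of $b$ it is at most $w_b$. We put $W_b=w_b^2$.

### 2.3 Links and least action

Fix a shortest path $\pi$. A *link* is a maximal open arc of $\pi$ contained in one stratum.

**Lemma 2.2.** *The path $\pi$ consists of finitely many links and their endpoints. Every link is straight. Between two links in the same stratum there is a strictly lighter link.*

**Proof:** Suppose that a subpath has both ends in the closure of a stratum $b$ and has weight at least $w_b$ almost everywhere. Then it is straight, since otherwise the segment joining its ends is cheaper.

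Choose a lightest stratum in which $\pi$ has positive length. Apply the observation to the first and last points of $\pi$ in its closure. The two remaining subpaths have positive length in fewer strata, so $\pi$ is polygonal by induction. The other assertions follow from the same observation and the convexity of strata. $\Box$

Traverse each link at speed equal to its weight. Write $\pi(t)$ for the position at time $t$, $v(t)$ for the velocity, and $W(t)=|v(t)|^2$ for the squared weight. Link $i$ joins the *vertices* $y_i=\pi(t_i)$ and $y_{i+1}$. It has duration $\tau_i$, velocity $v_i$ and squared weight $W_i$. A *span* is the closed time interval occupied by a sequence of consecutive links. All time intervals have positive length.

For any piecewise linear motion, the *action* $\int(|v|^2+w^2)\,dt$ is at least twice the cost. Equality holds for $\pi$, so every part of $\pi$ minimizes the action among motions with the same ends. We shall compare only motions with the same ends and the same duration. We may therefore replace the integrand by $|v-p|^2+w^2-\mu$, for any fixed vector $p$ and number $\mu$.

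For a time interval $J$, let $v_J$ be the mean velocity on $J$, and put
$$E(J)=\int_J|v-v_J|^2dt=\min_p\int_J|v-p|^2dt,\qquad \rho(J)=\sqrt{|J|\,E(J)}.$$
Both quantities are monotone under inclusion. By the Cauchy–Schwarz inequality, for $t,t'\in J$,
$$|\pi(t')-\pi(t)-(t'-t)v_J|\le\sqrt{|t'-t|\,E(J)}\le\rho(J).\tag{1}$$
If both ends of $\pi(J)$ lie in the closure of a stratum $b$, comparison with uniform straight motion gives
$$E(J)+\int_JW\,dt\le W_b|J|.\tag{2}$$

## 3 Structure of a path with many links

### 3.1 The induction

A form $h$ is *$K$-tight* on $J$ if $|h(\pi(t))|\le K\rho(J)$ for all $t\in J$.

**Proposition 3.1.** *For each $j=0,\dots,d+1$ there is a positive integer $c_j$, depending only on $d$, with the following property. For $P=N^{c_j}$, every span of $P$ links contains an interval on which $j$ forms of distinct levels are $P$-tight.*

There are only $d$ levels, so the case $j=d+1$ says that $\pi$ has fewer than $N^{c_{d+1}}$ links. The case $j=0$ is trivial. From here until Section 5.4 we assume the proposition for some $j\le d$, with parameter $P$, and prove it for $j+1$.

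We choose three powers of $P$, with exponents depending only on $d$, in this order: a small $\delta$, a large perfect square $m$, and a still larger $K$. We use the following conventions.

- $a\lesssim b$ means $a\le P^Cb$, and $a\preceq b$ means $a\le m^Cb$. Here $C$ depends on $d$ but not on the three exponents. We write $a\approx b$ if $a\lesssim b\lesssim a$.
- By the choice of $\delta$, any quantity shown to be $\lesssim\delta$ is smaller than any absolute constant we need.
- *Many* means $\gtrsim\delta\sqrt m$. By the choice of $m$, this exceeds the powers of $P$ needed in our pigeonhole arguments.
- $Z=2^P$. Since $N$ is large, $Z$ exceeds all powers of $m$ that occur.

Suppose that some span of $m$ links contains no interval on which $j+1$ forms of distinct levels are $K$-tight. We work inside this span and derive a contradiction. This proves the case $j+1$, with $K$ in place of $P$.

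Cut the span into runs of $P$ links. Each run contains an interval with $j$ tight forms. In $\gtrsim m$ runs these are the same forms $h_k$, $k\in S$, where $S$ is a set of $j$ levels. We call the corresponding intervals *blocks*. Blocks lie in different runs, so we can always cut at a vertex between two blocks. An interval is *bracketed* if it begins with a block and ends with a later block.

A form is *free* if its level is not in $S$. A *frame* is a choice of one form of each level in $S$, and its *flat* is the common zero set of these forms. For any frame, Lemma 2.1(a) and substitution show that the map $X\mapsto(\partial_Xh)_{h\in\text{frame}}$ has a right inverse of norm $\lesssim1$.

Let $A$ be the flat of $(h_k)_{k\in S}$. Put the origin in $A$, and write $x=x^\parallel+x^\perp$ with $x^\parallel\in A$ and $x^\perp\in A^\perp$. Then $|x^\perp|\approx\max_k|h_k(x)|$, and so
$$|\pi(t)^\perp|\lesssim\rho(J)\qquad\text{for every block }J\text{ and every }t\in J.\tag{3}$$
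Maxima over empty sets are zero. Conditions on free forms are vacuous if there are none.

### 3.2 Free forms

We first show that free forms are almost linear in time.

**Lemma 3.1.** *Let $I=[0,t_*]$ be bracketed, with first block $[0,t_\circ]$. Let $g$ be free, and let $G(t)=\alpha+\beta t$ agree with $g(\pi(t))$ at both ends of $I$. Then, for $t\in[t_\circ,t_*]$,*
$$|g(\pi(t))-G(t)|+|\pi(t)^\perp|+\rho([0,t])<\tfrac{\delta}{3}\,(|\alpha|+|\beta|t).$$

**Proof:** Fix $t$. Let $\nu$ be the maximum of $\rho([0,s])/s$ over $s\in[t,t_*]$, attained at $t'$. Put $V(s)=v_{[0,s]}$.

Suppose that $[a,s]\subset[t,t_*]$ lies in one link, with velocity $v$. Then $V(s)-V(a)=(1-a/s)(v-V(a))$. With $s'=\min(s,2a)$, this identity and (1) give
$$|V(s)-V(a)|\le2|V(s')-V(a)|\le2\rho([0,s'])/a\le4\nu.$$
Summing over links gives $|V(s)-v_I|\le4m\nu$ on $[t,t_*]$. By (3) we have $|\pi(0)^\perp|\lesssim\nu t$ and $|\pi(t_*)^\perp|\lesssim\nu t_*$, and therefore $|v_I^\perp|\lesssim\nu$. It follows that the left side of the asserted inequality is $\preceq\nu t$.

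For all $s\in[0,t']$, inequality (1) gives $|\pi(s)-\pi(0)-sv_I|\le(4m+1)\nu t'$. Hence $|\pi(s)^\perp|\preceq\nu t'=\rho([0,t'])$, and all the $h_k$ are $K$-tight on $[0,t']$. By our assumption $g$ is not $K$-tight there, so
$$K\nu t'<|\alpha|+|\beta|t'+N(4m+1)\nu t'.$$
Since $t\le t'$, we obtain $\nu t<(2/K)(|\alpha|+|\beta|t)$. The choice of $K$ completes the proof. $\Box$

**Lemma 3.2.** *There is a bracketed interval with $\gtrsim m$ blocks on which no free form vanishes.*

**Proof:** In Lemma 3.1, a zero of $g(\pi(\cdot))$ at a time $t\ge t_\circ$ forces $\alpha,\beta\ne0$ and $|\beta|t/|\alpha|\in(1-\delta,1+\delta)$. So the gap between two such zeros is less than the time from the start of $I$ to the first of them.

Suppose that $g$ has zeros $a_1<a_2<a_3$, with a block before them, a block after them, and a block in each of the two gaps. Starting $I$ in the first gap gives $a_3-a_2<a_2-a_1$. Reversing time gives the opposite inequality, a contradiction.

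Split the blocks into $4N+3$ consecutive groups of nearly equal size. Each free form vanishes on at most two of the intervals spanned by the $2N+1$ even-numbered groups. One of these intervals is as required. $\Box$

Write this interval as $[0,t_*]$. After reversing time if necessary, $\gtrsim m$ of its blocks lie in $[t_\circ,t_*/2]$. From now on we consider only times and vertices in this range. Change the signs of free forms so that they are positive along this part of the path.

Each $G$ is positive at $0$ and at $t_*$. Hence $|\beta|t\le G(t)$ and $|\alpha|+|\beta|t\le3G(t)$ for $t\le t_*/2$. For every free $g$ we thus have
$$|g(\pi(t))-G(t)|\le\delta G(t),\quad|\pi(t)^\perp|\le\delta G(t),\quad\rho([0,t])\le\delta G(t),\quad t|G'|\le G(t).\tag{4}$$

A *gauge* is a nonnegative combination of the functions $G$ and the constant 1. A gauge $\Psi$ is affine and satisfies $t|\Psi'|\le\Psi(t)$. So, for $t'\le t\le t''$,
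$$\Psi(t')\le2\Psi(t),\qquad\frac{\Psi(t)}t\le\frac{\Psi(t')}{t'},\qquad\Psi(t)\le\Psi(t')+\frac t{t''}\Psi(t'').\tag{5}$$

Define the seminorm $\|X\|_t=\max_{g\text{ free}}|\partial_Xg|/G(t)$. If $R\lesssim\delta G(t)$ for every free $g$, as is the case for $R=|\pi(t)^\perp|$, then
$$R\,\|X\|_t\lesssim\delta|X|.\tag{6}$$

A point $x$ is *typical at time $t$* if $|g(x)-G(t)|\le\delta G(t)$ and $|x^\perp|\le\delta G(t)$ for every free $g$. The point $\pi(t)$ is typical. By convexity, so is the position at time $t$ of the uniform motion along any chord of $\pi$. If $x$ is typical and $|x'-x|\lesssim\delta G(t)$, then
$$G(t)/2\le g(x')\le2G(t).\tag{7}$$
In particular, (7) holds for $x'=x^\parallel$.

### 3.3 Anchors

On the flat of any frame, every form agrees with a multiple of a free form or of the constant 1. Indeed, if its level is in $S$, subtract the frame's form of that level, apply Lemma 2.1(c), and repeat. We call this process *reduction*. When it ends with $g=1$, we put $G=1$.

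For $\eta\in[1,2]$ let $[a]_\eta=\max(a,-\eta a)$. The *anchor* of level $k\in S$ of a vertex $y$ is the form $h$ of level $k$ that minimizes $[h(y)]_\eta$. Ties are broken in a fixed order. The anchors of $y$ form a frame.

**Lemma 3.3.** *Let $y=\pi(t)$ be a vertex, let $\eta\in[1,2]$, and let $F$ be the flat of the anchors of $y$.*

*(a) Every form $h$ agrees on $F$ with some $\lambda g$, where $g$ is free or equal to 1, the number $\lambda g(y)$ is zero or has the sign of $h(y)$, and $|\lambda g(y)|\le3^d|h(y)|$.*

*(b) Every anchor $h$ satisfies $|h(y^\parallel)|\lesssim|y^\perp|$, and $|\partial_Xh|\lesssim|X^\perp|+|y^\perp|\,\|X\|_t$ for all $X$.*

*(c) For $Y\in A^\perp$ we have $|Y|\approx\max|\partial_Yh|$, the maximum being over the anchors. Hence $F=\{z+f(z):z\in A\}$ for an affine map $f:A\to A^\perp$.*

**Proof:** (a) Let $\hat h$ be the anchor of the same level as $h$. By its minimality, $(h-\hat h)(y)$ is zero or has the sign of $h(y)$, and its absolute value is at most $3|h(y)|$. Apply this at each step of the reduction.

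(b) An anchor $h$ of level $k$ satisfies $|h(y)|\le2|h_k(y)|\lesssim|y^\perp|$, which gives the first claim. Reduce $h$ to $\lambda g$ on $A$. By (7), $|\lambda|G(t)\lesssim|y^\perp|$. This proves the second claim for $X\in A$. The general case follows by writing $X=X^\parallel+X^\perp$ and using (6).

(c) The map $X\mapsto(\partial_Xh)_h$ has a right inverse of norm $\lesssim1$. Its restriction to $A$ has norm $\lesssim\delta$, by (b) and (6). Projecting the right inverse to $A^\perp$ therefore gives a right inverse up to an error of norm less than $1/2$. Since $\dim A^\perp=j$, the restriction to $A^\perp$ is invertible, with inverse of norm $\lesssim1$. $\Box$

Let $h^i_k$ be the anchors of $y_i$, and let $f_i$ be the map in (c). Both depend on $\eta$. For link $i$ put
$$\gamma_i(\eta)=\max_{k\in S}|(h^i_k-h^{i+1}_k)(y_{i+1})|,\qquad B_i=\tau_i\big(|v_i^\perp|+|y_i^\perp|\,\|v_i\|_{t_i}+|y_{i+1}^\perp|\,\|v_i\|_{t_{i+1}}\big).$$

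**Lemma 3.4.** $\int_1^2\gamma_i(\eta)\,d\eta\lesssim B_i$.

**Proof:** Fix two forms $h,\tilde h$ of the same level. Consider the values of $\eta$ for which $h$ is an anchor of $y_i$ and $\tilde h$ is an anchor of $y_{i+1}$. If there are any, then by Lemma 3.3(b) the absolute changes of $h$ and $\tilde h$ along the link have sum $D\lesssim B_i$.

For such $\eta$, the function $[h]_\eta-[\tilde h]_\eta$ is nonpositive at $y_i$ and nonnegative at $y_{i+1}$. So its value at $y_{i+1}$ lies in $[0,2D]$. If $h(y_{i+1})\tilde h(y_{i+1})\ge0$, it follows that $h(y_{i+1})$ and $\tilde h(y_{i+1})$ differ by at most $2D$.

Otherwise call these two values $a_+>0$ and $-a_-<0$. Then $|a_+-\eta a_-|\le2D$. Thus $\eta$ lies in an interval of length at most $\min(1,4D/a_-)$, and $a_++a_-\le3a_-+2D$. In either case the pair contributes at most $14D$ to the integral. There are at most $N^2$ pairs. $\Box$

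By Markov's inequality, a single value of $\eta$ satisfies $\gamma_i(\eta)\preceq B_i$ for all the links, of which there are at most $m$. We fix this value and use it everywhere except in Step 2 of Lemma 4.1.

At most $2N^d$ vertices are the first or the last to have their anchor frame. So we can choose a span $\mathcal W$ with $\gtrsim m$ blocks that contains none of these vertices. Every anchor frame occurring in $\mathcal W$ then also occurs before and after $\mathcal W$.

The *type* of a link consists of its stratum and the anchor frames of its two ends. There are at most $N^{2d+1}$ types.

**Lemma 3.5.** *Each vertex $y_i$ of $\mathcal W$ has a gauge $\Phi_i$ depending only on its anchor frame, and each link $i$ of $\mathcal W$ has a gauge $\Psi_i$ depending only on its type, with the following properties. If $x$ is typical at a time $t\in\mathcal W$ and $z=x^\parallel$, then*

*(a) $z+f_i(z)$ lies in the closure of the stratum of $y_i$;*

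*(b) $|f_i(z)|\approx\Phi_i(t)$ and $|f_{i+1}(z)-f_i(z)|\approx\Psi_i(t)$.*

*Moreover,*

*(c) $\Phi_i(t_i)\lesssim|y_i^\perp|$ and $\Psi_i(t_{i+1})\preceq B_i$.*

**Proof:** Reduce each $h^i_k$ to $\lambda_kg_k$ on $A$, and put $\Phi_i=\sum_k|\lambda_k|G_k$. Lemma 3.3(c) and (7) give
$$|f_i(z)|\approx\max_k|h^i_k(z)|\approx\Phi_i(t).$$
Lemma 3.3(b) then gives $\Phi_i(t_i)\lesssim|y_i^\perp|\le\delta G(t_i)$ for every free $g$. The same inequality $\Phi_i\lesssim\delta G$ holds at occurrences of this frame before and after $\mathcal W$. Both sides are affine, so it holds throughout $\mathcal W$.

Consequently (7) applies to $z+f_i(z)$. In particular, all free forms are positive there, and (a) follows from Lemma 3.3(a).

Define $\Psi_i$ in the same way, but reduce the forms $h^i_k$ on the anchor flat of $y_{i+1}$. Then
$$|f_{i+1}(z)-f_i(z)|\approx\max_k|h^i_k(z+f_{i+1}(z))|\approx\Psi_i(t).$$
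On that flat, $h^i_k$ equals $h^i_k-h^{i+1}_k$, which is a constant or a multiple of a form. Apply Lemma 3.3(a) to it at $y_{i+1}$. Together with (7), this shows that for $x=y_{i+1}$ the middle expression is $\lesssim\gamma_i(\eta)\preceq B_i$. $\Box$

## 4 Sliding a path along a flat

A span in $\mathcal W$ is *short* if it is contained in an interval $[t,(1+\delta)t]$. By (5), on a short span every gauge is constant up to a factor of 2. The same holds for the seminorms $\|\cdot\|_t$, so in this section we omit the subscript.

Over a short span the domain is nearly invariant under translations parallel to $A$. The next lemma uses this to discount the motion parallel to $A$.

**Lemma 4.1.** *Suppose that a short span contains many blocks. Then it contains a span $I$ with many blocks, and there is a vector $p\in A$, with the following properties. Write*
$$r=|v-p|,\qquad T(J)=\int_Jr^2dt,\qquad s_b=\sqrt{W_b-|p|^2}.$$

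*(a) If link $i$ of $I$ has stratum $b$, then $W_b>|p|^2$, $\ s_b/2\le r_i\le2s_b$, and $B_i\lesssim\tau_ir_i$.*

*(b) Every bracketed interval $J\subset I$ satisfies $T(J)\lesssim E(J)$.*

*(c) Let $b$ be the stratum of a link of $I$. If the ends $x,y$ of a span $J\subset I$ lie in the closure of $b$, then $T(J)\le10\,s_b(|x^\perp|+|y^\perp|)$.*

**Proof:**

**Step 1: choice of $I$ and $p$.** Cut the short span into $2N+1$ spans with many blocks each, and select a lightest link in each. Three of the selected links have the same stratum $o$. Let $I$ be the middle one of their three spans. Let $L$ be the span from the start of the first of these links to the end of the third. Then $W\ge W_o$ on $I$.

Put $p=v_L^\parallel$ and $s^2=T(L)/|L|$. By Lemma 2.2 the speed is not constant on $L$, so $s>0$. The mean of $W=|v|^2$ on $L$ is $|p|^2+s^2$. Hence (2) gives
$$W\ge W_o\ge|p|^2+s^2\quad\text{on }I.\tag{8}$$

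The span $L$ contains a block, and $|v^\perp|\le r$. So (3) gives $|\pi^\perp|\lesssim s|L|$ on $L$. By (4), every free $g$ changes by $\lesssim\delta G$ over $L$, and $s|L|\le\rho(L)+|L|\,|v_L^\perp|\lesssim\delta G$. Therefore
$$s|L|\,\|X\|\lesssim\delta|X|\quad\text{for all }X,\qquad|L|\,\|p\|\lesssim\delta.\tag{9}$$
Writing $v_i=p+(v_i-p)$, we conclude that $B_i\lesssim\tau_i(r_i+s)$ for every link of $L$.

**Step 2: displacement vectors.** Let $X\in A$. For each vertex $y_i$ of $L$ and each $\eta$, the vector $X+\partial_Xf_i$ is parallel to the anchor flat. Let $X_i$ be its average over $\eta\in[1,2]$. Then $X_i-X\in A^\perp$, and we claim that
$$|X_i-X|\lesssim|y_i^\perp|\,\|X\|,\qquad|\partial_{X_i}h|\lesssim\|X\|\,|h(y_i)|\ \text{ for all forms }h,\qquad|X_{i+1}-X_i|\lesssim\|X\|B_i.\tag{10}$$

We argue for fixed $\eta$ and then average. The first bound follows from Lemma 3.3(b,c). It implies $|\partial_{X_i}g|\lesssim\|X\|g(y_i)$ for free $g$, and Lemma 3.3(a) then gives the second bound. The second bound yields
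$$|\partial_{X_{i+1}-X_i}h^i_k|=|\partial_{X_{i+1}}(h^i_k-h^{i+1}_k)|\lesssim\|X\|\gamma_i(\eta).$$
The third bound now follows from Lemmas 3.3(c) and 3.4.

By the second bound, $y_i+X_i$ lies in the stratum of $y_i$ whenever $\|X\|\lesssim\delta$. By the third bound, summing over the links of $L$,
$$\sum_ir_i|X_{i+1}-X_i|\lesssim\|X\|s^2|L|,\qquad\sum_i\frac{|X_{i+1}-X_i|^2}{\tau_i}\lesssim\|X\|^2s^2|L|.\tag{11}$$

**Step 3: approximate conservation of momentum.** Move one interior vertex $y_i$ of $L$ by a small positive or negative multiple of $X_i$. It stays in its stratum, so no weight increases. Minimality of the action gives $\langle v_i-v_{i-1},X_i\rangle=0$, which is Snell's law.

Consecutive numbers $\langle v_i,X_i\rangle$ thus differ by $\langle v_i^\perp,X_{i+1}-X_i\rangle$. By (11), they all lie within $\lesssim\|X\|s^2|L|$ of one another. By (10), $|\langle v_i,X_i-X\rangle|\lesssim r_is|L|\,\|X\|$. The time average of $\langle v,X\rangle$ is $\langle p,X\rangle$, and that of $r$ is at most $s$. Hence, on $L$,
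$$|\langle v-p,X\rangle|\lesssim s|L|\,\|X\|\,(s+r).$$
Apply this to unit vectors of $A$ and to $X=p$. By (9),
$$|v^\parallel-p|\lesssim\delta(s+r),\qquad|\langle v-p,p\rangle|\lesssim\delta s(s+r).\tag{12}$$

We have $W-|p|^2=r^2+2\langle v-p,p\rangle$. With (8) and (12), this shows first that $r\ge s/2$ on $I$, and then that (a) holds. In particular $|v^\parallel-p|\lesssim\delta r$ on $I$.

For (b), write
$$T(J)=E(J)+|J|\,|v_J^\perp|^2+|J|\,|v_J^\parallel-p|^2.$$
The second term is $\lesssim E(J)$ by (3), and the third is $\lesssim\delta^2T(J)$. This proves (b).

**Step 4: removing a loop.** In (c), put $\tau=|J|$, $T=T(J)$, $R=|x^\perp|+|y^\perp|$ and $\tau'=R/s_b$. If $\tau\le2\tau'$, then (a) and (2) give $T\le4s_b^2\tau\le8s_bR$. So assume $\tau>2\tau'$, and define
$$e=y^\parallel-x^\parallel-\tau p,\qquad X=-e-(\tau-\tau')p.$$
We have $|e|\lesssim\delta\sqrt{\tau T}$ and $s^2\tau\le4T$. By (9), $s|L|\,\|X\|\lesssim\delta\sqrt{\tau T}$. Since $\sqrt{\tau T}\le s|L|$, it follows that
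$$\|X\|\lesssim\delta,\qquad s^2|L|\,\|X\|\lesssim\delta T.$$

Let $z$ be the last vertex of $L$, and let $X_y,X_z$ be the displacement vectors at $y,z$. Replace the motion from $x$ to $z$ by the following three legs, which have the same total duration.

1. Go straight from $x$ to $y+X_y$ in time $\tau'$. This leg lies in the closure of $b$.
2. Follow the displaced vertices $y_i+X_i$ to $z+X_z$, keeping the original durations. No weight increases.
3. Go straight to $z$ in time $\tau-\tau'$. This leg lies in the closure of $o$.

Measure action with the integrand $|v-p|^2+w^2-W_o$. The removed span $J$ had action at least $T$.

The displacement of the first leg differs from $\tau'p$ by $y^\perp-x^\perp+X_y-X$, which has norm at most $2R$. So its action is at most $4R^2/\tau'+s_b^2\tau'=5s_bR$. If $R=0$, this leg is empty. The second leg increases the action by $\lesssim\delta T$, by (11). The displacement of the third leg differs from $(\tau-\tau')p$ by $e-(X_z-X)$, which has norm $\lesssim\delta\sqrt{\tau T}$. So its action is $\lesssim\delta^2T$.

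Minimality now gives $T\le5s_bR+T/2$. $\Box$

Suppose that a span $J\subset I$ contains a block and has a lightest link in stratum $b$. Then $|\pi^\perp|\lesssim\sqrt{|J|T(J)}$ on $J$ by (3), and $T(J)\ge s_b^2|J|/4$ by (a). Thus
$$s_b\max_J|\pi^\perp|\lesssim T(J).\tag{13}$$

A sequence of *epochs* is a sequence of consecutive spans, each containing a block.

**Lemma 4.2.** *In one of the two directions of time, $I$ contains many epochs $I_1,I_2,\dots$ such that $T(I_{q+1})\ge Z\,T(I_1\cup\dots\cup I_q)$ for all $q$.*

**Proof:** Cut $I$ into many spans that each contain a block. Many of them have a lightest link in the same stratum $b$; we mark these. If $J,J'$ are marked, then (13) and Lemma 4.1(c) show that the span between them has $T$-value $\lesssim T(J)+T(J')$.

Choose a marked $J$ with least $T(J)$. Orient time so that many marked spans follow it, and let $F(t)$ be the $T$-value accumulated from the start of $J$ to time $t$. At the start of any later marked span $J'$ we have $F\lesssim T(J')$. So $F$ grows by a factor of at least $1+P^{-O(1)}$ across each of them. It grows by a factor of $Z+1$ across $P^{O(1)}$ of them, and we cut accordingly. $\Box$

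## 5 The upper bound

### 5.1 Shortcuts

Consider a span that ends with its lightest link. We can try to reach the stratum of that link early, by moving through the anchor flats, and then continue in a straight line.

**Lemma 5.1.** *Let $J=[a,e]$ be a span in $\mathcal W$ whose last link is a lightest link of $J$, with stratum $c$. Number the links of $J$ from 1, and let $0<\tau\le|J|/2$. Put*
$$H(J)=E(J)+\int_J(W-W_c)\,dt,\qquad\theta_i=\sqrt{W_i-W_c},\qquad\ell_i=\max_{[a,a+\tau]}\Psi_i,$$
$$R=|y_1^\perp|+\tau|v_J^\perp|+\max_{[a,a+\tau]}\Phi_1+\sum_i\ell_i.$$
*Then*
$$H(J)\preceq R^2/\tau+\theta_1|y_1^\perp|+\sum_i\theta_i\ell_i.$$
*The same holds with time reversed.*

**Proof:** The chord point $x(t)=y_1+(t-a)v_J$ is typical at time $t$. For each vertex $y_i$ of $J$ put $\varphi_i(t)=f_i(x(t)^\parallel)-x(t)^\perp$, and call the motion $x(t)+\varphi_i(t)$ *track $i$*. By Lemma 3.5(a), tracks $i$ and $i+1$ both lie in the closure of the stratum of link $i$.

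By Lemma 3.5(b), on $[a,a+\tau]$ we have $|\varphi_{i+1}-\varphi_i|\lesssim\ell_i$ and $|\varphi_i|\lesssim R$. Each $\varphi_i$ is affine, so $|\varphi_i'|\lesssim R/\tau$. Also $|\varphi_1(a)|\lesssim|y_1^\perp|$.

Put $\ell_0=|y_1^\perp|$ and $\theta_0=\theta_1$. In step 0, go straight from $y_1$ to track 1. In step $i\ge1$, go straight from track $i$ to track $i+1$. Give step $i$ the duration
$$\Delta_i=\min\{\tau/(m+1),\ \ell_i/\theta_i\},$$
and omit it if $\ell_i=0$. All steps are finished by time $a+\tau$.

Measure action with the integrand $|v-v_J|^2+w^2-W_c$. During step $i$ we have $|v-v_J|\lesssim\ell_i/\Delta_i+R/\tau$ and $w^2-W_c\le\theta_i^2$. So its action is $\preceq R^2/\tau+\theta_i\ell_i$.

From the last track, go straight to $\pi(e)$, arriving at time $e$. This leg lies in the closure of $c$ and lasts at least $\tau$, so its action is $\lesssim R^2/\tau$. The action of $\pi$ on $J$ is $H(J)$, and minimality proves the bound. The argument does not depend on the direction of time. $\Box$

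We apply the lemma near local minima of the weight. Given a sequence of epochs, select a lightest link in each. Epoch $q$ is a *pit of radius $k$* if its selected link is no heavier than any link of epochs $q-k,\dots,q+k$. These epochs form its *neighborhood*.

Any $2Nk+1$ consecutive epochs contain a pit of radius $k$ together with its neighborhood. To find it, start in the middle and repeatedly move to an epoch within distance $k$ that has a strictly lighter link. There are at most $N-1$ moves.

### 5.2 Short spans

**Lemma 5.2.** *Every short span contains fewer than $\sqrt m$ blocks.*

**Proof:** Suppose not. Take the epochs of Lemma 4.2, with time oriented as in that lemma. At most $N^{2d+1}$ of their links are the first of their type. So there are $N+1$ pits of radius 4 whose neighborhoods are disjoint and contain none of these links. Two of the pits have their selected links in the same stratum $c$.

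Let $x$ be the end of the earlier selected link, and let epoch $q$ be the later pit. Let $J$ run from the start of the selected link of epoch $q-4$ to the end of the selected link of epoch $q$. Put $T_0=T(I_1\cup\dots\cup I_{q-4})>0$. The span $J$ contains a bracketed interval that contains $I_{q-2}$. By Lemma 4.1(b),
$$T(J)\ge ZT_0,\qquad H(J)\ge E(J)\gtrsim ZT_0.\tag{14}$$

Number the links of $J$ from 1, and put $s_i=\sqrt{W_i-|p|^2}$. Then $s_i\ge s_c$ and $s_i\ge\theta_i$. Each link of $J$ has the type of a link in an epoch before $q-4$. Gauges are constant on $I$ up to a factor of 2. So Lemma 3.5(c), Lemma 4.1(a) and (13) give
$$s_i\max_I\Psi_i\preceq T_0,\qquad s_1\big(|y_1^\perp|+\max_I\Phi_1\big)\lesssim T_0,\qquad s_c|x^\perp|\lesssim T_0.\tag{15}$$

Apply Lemma 4.1(c) to the span from $x$ to the end of $J$. It gives
$$T(J)\le10s_c\big(|x^\perp|+|y_1^\perp|+|J|\,|v_J^\perp|\big)\lesssim T_0+s_c|J|\,|v_J^\perp|.$$
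By (14), the term $T_0$ can be absorbed on the left. Since $T(J)\ge|J|\,|v_J^\perp|^2$, we obtain $|v_J^\perp|\lesssim s_c$ and then $T(J)\lesssim s_c^2|J|$.

Hence $\tau=T_0/s_c^2$ is at most $|J|/2$. For this $\tau$, (15) gives $R\preceq T_0/s_c$ in Lemma 5.1. That lemma then yields $H(J)\preceq T_0$, which contradicts (14). $\Box$

### 5.3 Rapidly growing time scales

We return to the time coordinate of Section 3.2. By Lemma 5.2, time grows by a factor of at least $1+\delta$ across every span of $\mathcal W$ with $\sqrt m$ blocks. We can therefore cut $\mathcal W$ into many epochs
$$I_q=[u_{q-1},u_q],\qquad u_q\ge Zu_{q-1}.$$

**Lemma 5.3.** *Let a span $J\subset\mathcal W$ contain epochs $q$ and $q'\ge q+2$, and let $H\ge E(J)$. Put $u=u_{q'-1}$ and $\omega(t)=\sqrt{H/\min(t,u)}$. Then $|v_J^\perp|\lesssim\sqrt{H/u}$. For $t\in J$,*
$$|\pi(t)^\perp|\lesssim\sqrt{u_qH}\quad\text{if }t\le u_q,\qquad|\pi(t)^\perp|\lesssim t\,\omega(t)\quad\text{if }t\ge u_q.$$
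*Every link $i$ of $J$ with $t_i\ge u_q$ satisfies $B_i\lesssim\sqrt{\tau_iH}+\tau_i\,\omega(t_i)$.*

**Proof:** Let $t'$ and $t''$ be the right ends of blocks in epochs $q$ and $q'$. Then $t''\ge u\ge2t'$. By (3), $|\pi(t')^\perp|\lesssim\sqrt{t'H}$ and $|\pi(t'')^\perp|\lesssim\sqrt{t''H}$. Inequality (1) between $t'$ and $t''$ gives the bound on $v_J^\perp$. Inequality (1) between $t'$ and $t$ then gives the bounds on $\pi(t)^\perp$.

Write $J=[a,e]$, so that $e\ge2a$. For free $g$ and $t\in J$, (4) and (5) give
$$|\partial_{v_J}g|\le|G'|+\delta\,\frac{G(a)+G(e)}{e-a}\le\frac{2G(t)}t.$$
With (6), this shows that $|\pi(t)^\perp|\,\|v_i\|_t\lesssim|\pi(t)^\perp|/t+|v_i-v_J|$. Finally, $\tau_i|v_i-v_J|\le\sqrt{\tau_iH}$, and $\omega$ is nonincreasing. The bound on $B_i$ follows. $\Box$

We now derive the final contradiction. We find a span on which every gauge is controlled by both an earlier and a later link of the same type, and we interpolate between the two.

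**Step 1: choice of a loop.** Put $k=2+(N^{2d+1}+1)(8N+1)$. There are many pits of radius $k$ with disjoint neighborhoods whose selected links have the same stratum $b$. Call the span between two successive such links a *loop*.

Select a lightest link in each loop. By Lemma 2.2 it is strictly lighter than $b$, so it lies outside the neighborhoods of both pits. Keep many loops for which it has the same stratum $c$, and put $\theta=\sqrt{W_b-W_c}>0$. For links of these loops write $\theta_i=\sqrt{W_i-W_c}$.

The *approach* of a loop runs from the start of the second epoch after its first pit to the end of its selected lightest link. At most $N^{2d+1}$ approaches contain a type that is absent from all earlier approaches. Fix a loop whose approach contains no such type.

**Step 2: earlier links.** Let link $i$ belong to the approach of an earlier loop $L$, which ends at time $e$. Put $H_0=\theta^2e$. By (2), $E(L)\le H_0$ and $\theta_i^2\tau_i\le H_0$.

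Apply Lemma 5.3 to $L$ and $H_0$, using the epoch just after its first pit and the epoch just before its second pit. The approach lies between these two epochs, so $\omega(t)=\sqrt{H_0/t}$ on it. If $\tau_i\le t_i$, then
$$\Psi_i(t_{i+1})\preceq B_i\lesssim\sqrt{\tau_iH_0}.$$
If $\tau_i>t_i$, then Lemma 3.5 and (5) give
$$\Psi_i(t_i)\lesssim\Phi_i(t_i)+\Phi_{i+1}(t_i)\lesssim|y_i^\perp|+|y_{i+1}^\perp|\lesssim\sqrt{t_{i+1}H_0}\lesssim\sqrt{\tau_iH_0}.$$
In both cases there is a time $t'\le e$ with
$$\Psi_i(t')\preceq\theta e,\qquad\theta_i\Psi_i(t')\preceq\theta^2e.\tag{16}$$

**Step 3: later links.** Consider epochs $2,\dots,k$ after the first pit of the fixed loop. Among them are $8N+1$ consecutive epochs containing no link that is the last of its type in the approach. These contain a pit of radius 4, say epoch $q$, together with its neighborhood.

Let $J$ run from the start of the selected link of epoch $q$, at time $a$, to the end of the approach. Number its links from 1, and put
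$$H=H(J),\qquad\tau=u_{q+2},\qquad u=u_{q+3},\qquad\omega=\sqrt{H/u}.$$
Then $\tau\le|J|/2$, $\ a+\tau\le2\tau\le u$, and $\tau\omega^2\le H/Z$. On epoch $q+3$ we have $W\ge W_1\ge W_b$, so $H\ge\theta_1^2u/2$. Thus
$$0<\theta\le\theta_1\le2\omega.\tag{17}$$

Apply Lemma 5.3 to $J$, using epochs $q+1$ and $q+4$. It gives
$$|v_J^\perp|\lesssim\omega,\qquad|y_1^\perp|\lesssim\sqrt{u_{q+1}H}\le\sqrt{\tau H/Z}.\tag{18}$$
By the choice of $q$, every link of $J$ has the type of a link $i$ of $J$ with $t_i\ge u$. For this later link we have $\theta_i^2\tau_i\le H\le\omega^2t_{i+1}$, and Lemma 5.3 gives $B_i\lesssim\omega\sqrt{\tau_it_{i+1}}$ and $|y_i^\perp|\lesssim\omega t_i$. By Lemma 3.5(c),
$$\Psi_i(t_{i+1})\preceq\omega t_{i+1},\qquad\theta_i\Psi_i(t_{i+1})\preceq\omega^2t_{i+1},\qquad\Phi_i(t_i)\lesssim\omega t_i.\tag{19}$$

**Step 4: the shortcut.** Every type occurring in $J$ satisfies (16), with $e\le a\le\tau$. It also satisfies (19) at times not earlier than $u$. Interpolate by the last inequality of (5), and use (17). In the notation of Lemma 5.1 we get
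$$\ell_i\preceq\tau\omega,\qquad\theta_i\ell_i\preceq\tau\omega^2\le H/Z.$$
Interpolating $\Phi_1$ between time $a$ and (19) gives $\Phi_1\lesssim|y_1^\perp|+\tau\omega$ on $[a,a+\tau]$. With (17) and (18), it follows that
$$R\preceq\sqrt{\tau H/Z},\qquad\theta_1|y_1^\perp|\lesssim H/Z.$$
Lemma 5.1 now yields $H\preceq H/Z$. This is impossible, because $H>0$ by (17). The induction step, and with it Proposition 3.1, is proved. $\Box$

### 5.4 The main result

The case $j=d+1$ of Proposition 3.1 bounds the number of links by $N^{c_{d+1}}\le n^{O(1)}$. Each link is straight and lies in the relative interior of one face of the triangulation. We have proved the following.

**Theorem 5.1.** *For every $d$ there is a constant $C(d)$ with the following property. In any domain in $\mathbb R^d$ consisting of $n\ge2$ simplices with positive real weights, every shortest path is a concatenation of at most $n^{C(d)}$ segments, each lying in one simplex and having the weight of that simplex.*

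**Corollary 5.1.** *Fix $d$, and let all input data be rational. Deciding whether two vertices are at weighted distance at most $\lambda$ reduces in polynomial time to the existential theory of the reals, and hence is in PSPACE. With $k$ given in unary, the promise problem of distinguishing distance at most $\lambda$ from distance greater than $\lambda+2^{-k}$ is in NP.*

**Proof:** Introduce variables for the ends $y_i$ of $n^{C(d)}$ possibly degenerate segments, and for costs $\lambda_i\ge0$ with $\sum\lambda_i\le\lambda$. Fix the first and last points. For each $i$, require that some simplex, of weight $w$, contains $y_i$ and $y_{i+1}$ and satisfies $\lambda_i^2\ge w^2|y_{i+1}-y_i|^2$. This is an existential sentence of polynomial size, and such sentences can be decided in PSPACE [4].

For the second claim, take a shortest path and round the barycentric coordinates of each $y_i$ within the smallest face containing it. Every segment stays in its simplex. Polynomially many bits suffice to keep the sum of the weighted lengths below $\lambda+2^{-k-1}$. The rounded points and the simplices form a certificate, which is checked by approximating square roots. $\Box$

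## 6 The lower bound

We gain a factor of $n$ in each dimension by forcing a path to cross a prism over the previous example $n$ times.

Let $\mathcal D$ be a weighted triangulated convex polytope with distinct terminal vertices $o_0,o_1$. Give $\mathcal D\times\mathbb R$ the weight $w(x,z)=w(x)$. For $a\in\{0,1\}$, let $\Delta$ be the distance from $(o_0,0)$ to $(o_1,a)$. We call $\mathcal D$ *$(k,a)$-forcing* if, for some $\kappa>0$, every path between these points of cost at most $\Delta+\kappa$ has at least $k$ segments. For $a=0$ it suffices to check paths in $\mathcal D$, because projection increases neither the cost nor the number of segments.

**Lemma 6.1.** *The interval $[0,1]$, cut into $n$ equal parts with weights alternately 1 and 2 and with terminals 0 and 1, is $(n,1)$-forcing.*

**Proof:** Choose $p\in(0,1)$ so that the slopes $p/\sqrt{w^2-p^2}$ in the $n$ layers have mean 1. For any velocity $(\dot x,\dot z)$,
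$$w\sqrt{\dot x^2+\dot z^2}\ge\sqrt{w^2-p^2}\,|\dot x|+p\dot z,$$
with equality only when $\dot z=p|\dot x|/\sqrt{w^2-p^2}$. So the unique shortest path crosses each layer with that slope, and it has $n$ segments. Paths of bounded cost with at most $n-1$ segments form a compact family. By lower semicontinuity, their costs are bounded away from $\Delta$. $\Box$

**Lemma 6.2.** *Suppose that $\mathcal D\subset\mathbb R^{d-1}$ is $(k,a)$-forcing, has $O(n)$ simplices, and has $O(1)$ simplices at each terminal. Then there is an $(n(k-3),0)$-forcing domain in $\mathbb R^d$ with $O(n)$ simplices and $O(1)$ simplices at each terminal.*

**Proof:** Let $w_-$ and $w_+$ be the least and greatest weights of $\mathcal D$. Choose $L$ with $w_-(L-3)>n\Delta+\kappa$, and then choose a sufficiently small $\xi>0$. Let $\mathcal D'=\mathcal D\times[-1,(n+1)L+1]$, and define the *lanes*
$$\Lambda_i=\{o_{i\bmod2}\}\times[iL+a,(i+1)L],\qquad i=0,\dots,n.$$
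The new terminals are the bottom of $\Lambda_0$ and the top of $\Lambda_n$.

Order the vertices of $\mathcal D$ and take the corresponding staircase triangulation of $\mathcal D'$. It has $d$ simplices over each simplex of $\mathcal D$, and each of them contains exactly one vertical edge. Subdivide the vertical edges over $o_0$ and $o_1$ at the ends of the lanes. This adds $O(n)$ simplices.

For each lane, choose a simplex containing it. Perform $d-1$ successive stellar subdivisions at interior points near the lane, each time keeping the lane and replacing another original vertex. This produces a simplex $\Sigma_i$ that contains $\Lambda_i$ and lies within distance $\xi$ of it. The $\Sigma_i$ are disjoint. Give them weight $\xi<w_-$, and give all other simplices the product weight. The bounds on the numbers of simplices hold.

Following the lanes and crossing optimally between them costs at most $n\Delta+\xi(n+1)L\le n\Delta+\kappa/4$. It therefore suffices to consider an arbitrary path between the new terminals of cost at most $n\Delta+\kappa/2$.

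The slab $iL+2\le z\le(i+1)L-1$ meets no $\Sigma_{i'}$ with $i'\ne i$. By the choice of $L$, the path cannot cross this slab without touching $\Sigma_i$. Hence, for each $i<n$, it has a subpath from $\Sigma_i$ to $\Sigma_{i+1}$ whose interior avoids all the $\Sigma_{i'}$. These $n$ subpaths do not overlap, and their costs are computed with the product weight.

Extend each subpath to its two lanes by segments of length at most $\xi$. The extended path rises by at least $a$. Contract it vertically so that it rises by exactly $a$; this increases neither its product cost nor its number of segments. Up to vertical translation, reflection and reversal, it now joins $(o_0,0)$ to $(o_1,a)$.

It follows that each original subpath costs at least $\Delta-2\xi w_+$. In view of the total cost, each extended path costs at most $\Delta+\kappa/2+2n\xi w_+\le\Delta+\kappa$. So it has at least $k$ segments, and the original subpath has at least $k-3$ interior bends. The whole path has at least $n(k-3)$ bends. $\Box$

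Starting from Lemma 6.1 and applying Lemma 6.2 a total of $d-1$ times, we obtain the following.

**Theorem 6.1.** *For every fixed $d\ge2$ there is a convex domain in $\mathbb R^d$, triangulated by $O(n)$ simplices with positive weights, with two vertices between which every shortest path has $\Omega(n^d)$ segments. In particular, $M_3(n)=\Omega(n^3)$.*

## 7 Conclusions

In every fixed dimension $d\ge2$, the maximum number of segments of a weighted shortest path lies between $\Omega(n^d)$ and $n^{C(d)}$. Thus the planar bound does not extend to space, but polynomial complexity does, with no assumption on the shapes of the simplices or on the weights.

The exponent $C(d)$ given by our proof is large, and we have not tried to optimize it. The exact exponent remains open for $d\ge3$. The lower bound is tight in the plane, and it is natural to ask whether $M_d(n)=\Theta(n^d)$ in all higher dimensions.

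Our proof uses the fact that all simplices carry multiples of the same Euclidean norm. It would be interesting to know which direction-dependent costs also admit a polynomial bound.
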